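\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ord}{\mathrm{ord}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{df}{Definition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{caution}{Caution}
\newtheorem*{example}{Example}

\begin{document}
\title{A Short Classification of Almost Rational Torsion Points on Semistable Elliptic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, without modularity or level lowering, of the
classification of almost rational torsion points on semistable elliptic
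curves over $\Q$. The classification stated by Calegari omits one type of
point, defined over $\Q(i)$, and is false as it stands. We give a
counterexample of conductor $42$ and prove the corrected statement. For
curves of odd conductor no correction is needed.
\end{abstract}

\section{Definitions and Statements}

When a curve of genus at least two over a number field is embedded in its
Jacobian, only finitely many of its points become torsion points. This is the
Manin--Mumford conjecture, a theorem of Raynaud \cite{Raynaud}. Baker
\cite{Baker} and Tamagawa \cite{Tamagawa} used the Galois action to find these
points on modular curves of prime level, and Ribet isolated the property,
almost rationality, on which such arguments turn (see \cite{BR}, \cite{RK},
and for later work \cite{BG}). The torsion points with this property on
semistable elliptic curves over $\Q$ were studied by Calegari \cite{Cal}; we
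know of no other treatment. His argument uses the modularity theorem, two
level lowering theorems of Ribet and Tate's theorem on mod $2$
representations, and then works through fifteen possible sets of prime
divisors of the order. The proof given here needs none of this. It also
uncovers a missing case.

\begin{df}
Let $E/\Q$ be an elliptic curve. A point $P\in E(\Qbar)$ is
\emph{almost rational} if, for all $\sigma,\tau\in\Gal(\Qbar/\Q)$,
$$\sigma P+\tau P=2P\quad\Longrightarrow\quad \sigma P=\tau P=P.$$
\end{df}

We write $\overline{P}$ for the conjugate of a point $P$ defined over a
quadratic field. Our result is as follows.

\begin{theorem}\label{main}
Let $E/\Q$ be a semistable elliptic curve. A torsion point $P$ of $E$ is
almost rational if and only if one of the following holds.
\begin{enumerate}
\item[(A)] $P$ is rational.
\item[(B)] $P=Q+R+S$, where $Q$ generates a subgroup of $E[3]$ isomorphic to
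$\mu_3$, $R\in E(\Q)[9]$, and $S\in E(\Q(\sqrt{-3}))[16]$.
\item[(C)] $P\in E(\Q(i))[16]$, and $P-\overline{P}$ has order $4$.
\end{enumerate}
There are no points of type (C) if $E$ has good reduction at $2$.
\end{theorem}

\begin{caution}
Theorem 1.2 of \cite{Cal} is this classification with (C) left out. In that
form it cannot be proved, because of the example below. Theorem \ref{main}
shows that it is true as stated when the conductor is odd, and that in general
the points of type (C) are the only exceptions.
\end{caution}

\begin{example}
Consider the curve and the point
$$E:\ y^2=x(x^2-226x+2401),\qquad P=(-7,\,168i).$$
Putting $x=4X+49$ and $y=8Y+4X$ gives the model
$$Y^2+XY=X^3-20X^2-784X-4802,$$
for which $\Delta=2\cdot3^4\cdot7^8$ and $c_4=43873$ are coprime. So $E$ is
semistable, of conductor $42$. The duplication formula
$x\mapsto (x^2-2401)^2/(4y^2)$ gives $x(2P)=-49$ and $x(4P)=0$, so $P$ has
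order $8$. Its conjugates are $P$ and $-P$, and neither $0$ nor $-2P$ equals
$2P$. Thus $P$ is almost rational. It is not defined over $\Q(\sqrt{-3})$, so
it is not of type (A) or (B).
\end{example}

\begin{remark}
The case (C) is lost in the treatment of $p=2$ in \cite[\S3.1]{Cal}, which
requires the non-zero class in $H^1((\Z/2^r\Z)^*,\Z/2^r\Z)$ to contain a
cocycle killed by $2$. The cocycle written down there is the coboundary of
$2^{r-2}$. When $r=2$, every cocycle in the non-zero class sends $-1$ to an
element of order $4$.
\end{remark}

The proof has two parts. In Section 2 we show that $P$ is defined over a small
cyclotomic field. The main point is that if $E[\ell]$ were irreducible for
some prime $\ell\ge5$ dividing the order of $P$, then the commutator subgroup
of the Galois group would contain a unipotent element of a kind that almost
rationality forbids. This takes the place of level lowering. The primes $2$
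and $3$ need no such argument, since $\GL_2(\F_2)$ and $\GL_2(\F_3)$ are
solvable. In Section 3 we observe that, the Galois action being abelian, each
ramified prime produces a rational cyclic isogeny. This leaves very few
possibilities.

Several ingredients are borrowed. Lemma \ref{basic} is in \cite[\S2]{BR}. For
odd $p$, Theorem \ref{local} is due to Tamagawa (see \cite[Theorem 3.6]{BR}),
whose paper \cite{Tamagawa} also considers $p=2$; we give a direct proof that
covers all $p$ at once. From \cite{Cal} we take the ideas of comparing a
largest prime with the orders of the groups $\GL_2(\Z/p^k\Z)$, of using
cyclotomic class numbers and Mazur's theorem, and of excluding $\mu_5$ by
means of curves of conductor $20$ and $100$.

From now until \S\ref{converse}, $E/\Q$ is semistable and $P$ is an almost
rational point of finite order $n$.

\begin{df}
Let $M\subseteq E[n]$ be the group generated by the conjugates of $P$, and let
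$K=\Q(M)$. Write $M_\ell$ and $P_\ell$ for the $\ell$-primary parts of $M$ and
$P$. A subgroup of $E(\Qbar)$ is \emph{stable} if $\Gal(\Qbar/\Q)$ preserves
it.
\end{df}

\begin{lemma}\label{basic}
Let $\sigma,\tau\in\Gal(\Qbar/\Q)$. If $(\sigma+\tau-2)M=0$, or if
$(\sigma-1)^2M=0$, then $\sigma$ acts trivially on $M$.
\end{lemma}

\begin{proof}
In the first case
$\gamma^{-1}\sigma\gamma P+\gamma^{-1}\tau\gamma P=2P$ for every $\gamma$, so
$\sigma$ fixes every conjugate $\gamma P$. The second case is the first with
$\tau=\sigma^{-1}$.
\end{proof}

\section{Ramification of $M$}

Let $\chi:\Gal(\Qbar/\Q)\to\widehat{\Z}^*=\prod_p\Z_p^*$ be the cyclotomic
character, and let $I_p$ be any inertia group at $p$. Then $\chi$ maps $I_p$
onto the factor $\Z_p^*$. Put $p^*=p$ if $p$ is odd, and $2^*=4$.

\begin{lemma}\label{cyclic}
For every prime $p$ and every $\sigma\in I_p$, the group $(\sigma-1)M$ is
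cyclic, and $I_p$ acts on it through $\chi$.
\end{lemma}

\begin{proof}
If $E$ has multiplicative or good ordinary reduction at $p$, this follows from
the standard exact sequence of $I_p$-modules
$$0\longrightarrow\mu_n\longrightarrow E[n]\longrightarrow\Z/n\Z
\longrightarrow0.$$
Suppose that the reduction is supersingular. Then $I_p$ fixes all torsion
points of order prime to $p$, so it is enough to show that $p\nmid n$.

Assume that $P_p$ has order $p^k>1$. The points of order $p^k$ lie in the
formal group, and are zeros of the series $[p^k](z)/[p^{k-1}](z)\in\Z_p[[z]]$.
This series has constant term $p$, so by Weierstrass preparation it is a unit
times an Eisenstein polynomial. Hence $I_p$ permutes the points of order $p^k$
transitively. Choose $T\in E[p]$ outside $\langle P_p\rangle$. The points
$P_p\pm T$ have order $p^k$, so $P+T$ and $P-T$ are conjugate to $P$ under
$I_p$. Their sum is $2P$, a contradiction.
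\end{proof}

\begin{theorem}\label{local}
Let $\sigma\in I_p$. If $p\nmid n$, or if $\chi(\sigma)\equiv1\pmod{p^*}$,
then $\sigma$ acts trivially on $M$.
\end{theorem}

\begin{proof}
If $p\nmid n$, then $(\sigma-1)^2M=0$ by Lemma \ref{cyclic}, and Lemma
\ref{basic} applies. Otherwise choose a positive integer
$t\equiv\chi(\sigma)\pmod{4n}$. Then $t\equiv1$ modulo $4$ and modulo every
prime dividing $n$. Put $s_a=1+t+\dots+t^{a-1}$. By Lemma \ref{cyclic},
$$\sigma^a-1=s_a(\sigma-1)\quad\text{on }M.$$
The congruences on $t$ give $\ord_\ell(s_b)=\ord_\ell(b)$ for all primes
$\ell\mid n$ and all $b\ge1$. Since $s_{a+b}-s_a=t^as_b$, the numbers
$s_1,\dots,s_n$ are distinct modulo $n$. (This is the full period criterion of
\cite{HD}.) So $s_a\equiv-1\pmod n$ for some $a$. Then
$(\sigma+\sigma^a-2)M=0$, and Lemma \ref{basic} applies again.
\end{proof}

We now quote two global theorems. For the first, see
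\cite[\S5.4, Proposition 21]{Serre1} and \cite[\S3.1]{Serre2}, and also
\cite[\S1]{Ribet}. The second is contained in \cite[Theorem 8]{Mazur}.

\begin{theorem}[Serre]\label{serre}
Let $E/\Q$ be semistable and let $\ell$ be an odd prime. If $E[\ell]$ is
irreducible, then $\Gal(\Q(E[\ell])/\Q)=\GL_2(\F_\ell)$. If it is reducible,
its composition factors are $\Z/\ell\Z$ and $\mu_\ell$.
\end{theorem}

\begin{theorem}[Mazur]\label{mazur}
The order of a rational torsion point on any elliptic curve over $\Q$ is at
most $10$ or is equal to $12$.
\end{theorem}

\begin{cor}\label{bounds}
\begin{enumerate}
\item[(1)] If $E$ has a stable subgroup of squarefree order $N$, then
$N\le10$.
\item[(2)] A point $T$ of $2$-power order defined over a quadratic field
satisfies $16T=0$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Divide $E$ by those primary parts of the subgroup on which the Galois
action is non-trivial. By Theorem \ref{serre} the quotient has a rational
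point of order $\ell$ for each $\ell\mid N$, and hence one of order $N$.

(2) The points $T+\overline{T}$ and $T-\overline{T}$ are rational on $E$ and
on a quadratic twist of $E$ respectively. So $8$ kills both, and kills their
sum $2T$.
\end{proof}

\begin{lemma}\label{reducible}
If $\ell\ge5$ is a prime dividing $n$, then $E[\ell]$ is reducible.
\end{lemma}

\begin{proof}
Let $\ell$ be the largest counterexample, and let $\ell^k$ be the order of
$P_\ell$. The non-zero stable subgroup $\ell^{k-1}M_\ell$ of $E[\ell]$ is all
of $E[\ell]$, so $M_\ell=E[\ell^k]$. By the Weil pairing
$\mu_{\ell^k}\subseteq K$. By Theorem \ref{local}, an element
$\sigma\in I_\ell$ with $\chi(\sigma)=1+\ell$ fixes $K$. Hence $k=1$ and
$M_\ell=E[\ell]$.

Let $H$ be the commutator subgroup of $\Gal(\Q(E[n])/\Q)$. By Theorem
\ref{serre} it maps onto $\SL_2(\F_\ell)$. So it contains an element $g$ of
$\ell$-power order that acts on $E[\ell]$ as a non-trivial unipotent matrix.

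Let $p\ne\ell$ be a prime dividing $n$. If $p>\ell$, then $E[p]$ is reducible,
so $H$ acts on $M_p$ through a $p$-group. If $p<\ell$, then $\ell\ge5$ does
not divide $|\GL_2(\Z/p^j\Z)|=p^{4j-3}(p-1)^2(p+1)$. In both cases $g$ acts
trivially on $M_p$. Thus $(g-1)^2M=0$ while $(g-1)M\ne0$, contrary to Lemma
\ref{basic}.
\end{proof}

\begin{theorem}\label{abelian}
$K\subseteq\Q(\mu_m)$, where $m=60$ or $m=84$.
\end{theorem}

\begin{proof}
By Lemma \ref{reducible} and Corollary \ref{bounds}(1), the product of the
primes $\ell\ge5$ dividing $n$ is $1$, $5$ or $7$. So we may choose
$m\in\{60,84\}$ divisible by $p^*$ for every $p\mid n$. By Theorem
\ref{local}, the extension $K(\mu_m)/\Q(\mu_m)$ is everywhere unramified. It
is also solvable. Indeed, for each $\ell\mid n$ the image of Galois in
$\GL_2(\F_\ell)$ is solvable, because it is triangular or $\ell\le3$, and the
kernel of $\GL_2(\Z/\ell^j\Z)\to\GL_2(\F_\ell)$ is an $\ell$-group. But
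$\Q(\mu_{60})$ and $\Q(\mu_{84})$ have class number one \cite{MM}, so they
have no non-trivial unramified solvable extension.
\end{proof}

\section{The remaining cases}

Let $\Sigma\subseteq\{2,3,5,7\}$ be the set of primes that ramify in $K$. By
Theorem \ref{abelian},
$$K\subseteq\Q(\mu_f),\qquad f=\prod_{p\in\Sigma}p^*.$$
For $p\in\Sigma$ choose $\sigma_p\in I_p$ such that $\chi(\sigma_p)$ generates
$(\Z/p^*\Z)^*$. Then $\sigma_p$ generates the image of $I_p$ in $\Gal(K/\Q)$,
and the $\sigma_p$ together generate $\Gal(K/\Q)$. Put
$$C(p)=(\sigma_p-1)M.$$

\begin{lemma}\label{isogeny}
For $p\in\Sigma$, the group $C(p)$ is stable and cyclic, of order $p^*d_p$ for
some divisor $d_p$ of $p-1$.
\end{lemma}

\begin{proof}
It is stable because $K/\Q$ is abelian. By Lemma \ref{cyclic} it is cyclic,
and $I_p$ acts on it through $\chi$. An element $\sigma\in I_p$ with
$\chi(\sigma)=1+p^*$ fixes $M$, so $p^*$ kills the $p$-part of $C(p)$. If this
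$p$-part had order less than $p^*$, then $I_p$ would act trivially on $C(p)$.
We would have $(\sigma_p-1)^2M=0$, and $p\notin\Sigma$ by Lemma \ref{basic}.

On the prime-to-$p$ part of $M$ we have $\sigma_p^a-1=a(\sigma_p-1)$. Taking
$a=|(\Z/p^*\Z)^*|$ shows that the prime-to-$p$ part of $C(p)$ has order
dividing $p-1$ if $p$ is odd, and is trivial if $p=2$.
\end{proof}

We need one more fact about isogenies. The computation for $X_0(24)$ in its
proof is also recorded in \cite{Newman}.

\begin{lemma}\label{curves}
Let $(N,L)$ be $(10,\Q(\sqrt5))$ or $(12,\Q(i))$. Then $E$ has no stable
cyclic subgroup of order $2N$. If it has one of order $N$, then
$E[2]\not\subseteq E(L)$.
\end{lemma}

\begin{proof}
Suppose that $C$ is stable and cyclic of order $N$ and that
$E[2]\subseteq E(L)$. For $T\in E[2]$ outside $C$, the composite
$E/\langle T\rangle\to E\to E/C$, where the first map is the dual isogeny, is
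cyclic of degree $2N$ and defined over $L$. So for both assertions it is
enough to show that $X_0(2N)(L)$ consists of cusps. The curves
$$X_0(20):\ y^2=(x+1)(x^2+4),\qquad X_0(24):\ y^2=(x-1)(x^2-4)$$
have $6$ and $8$ cusps, all rational. These curves and their twists by $L$,
of conductors $100$ and $48$, have rank zero \cite{Cremona}. Hence
$X_0(2N)(L)$ is finite, and it injects into the reduction at any odd split
prime of good reduction.

For $N=12$ we have $|X_0(24)(\F_5)|=8$, and are done. For $N=10$ we have
$|X_0(20)(\F_{11})|=12$, so it remains to see that $4$ does not divide
$|X_0(20)(L)|$. The only point of order $2$ over $L$ is $(-1,0)$. Its halves
have $x+1=\pm\sqrt5$. Then $(x+1)(x^2+4)$ is negative in one real embedding of
$L$, so they are not defined over $L$.
\end{proof}

Below we use freely that the sum of stable cyclic subgroups of coprime orders
is stable and cyclic, as is any subgroup of a stable cyclic group.

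\subsection{Case I: $\Sigma$ contains $p=5$ or $7$}

We show that this case does not occur. Suppose first that $d_p=1$. Then
$\sigma_p-1$ is an automorphism of $C(p)$, so there is a point $Q\in C(p)$
such that $I_p$ fixes $P-Q$. Here $Q\ne0$, since otherwise $I_p$ would fix
$P$, and hence $M$, the action being abelian. Elements of $I_p$ with
$\chi\equiv3$ and $\chi\equiv-1\pmod p$ send $P$ to $P+2Q$ and $P-2Q$. This
contradicts almost rationality. Hence $d_p>1$.

If $p=7$, then $C(7)$ contains a stable subgroup of order $14$ or $21$,
contrary to Corollary \ref{bounds}(1). So $7\notin\Sigma$ and $p=5$. Then
$d_5$ is even. Thus $E$ has a stable cyclic subgroup of order $10$, and
$\sigma_5$ acts non-trivially on $M_2$, so that $|M_2|\ge4$.

The orders $15$ and $20$ being excluded, $E$ has no stable cyclic subgroup of
order $3$ or $4$. This has two consequences. First, $\Sigma=\{5\}$ by Lemma
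\ref{isogeny}, so $K\subseteq\Q(\mu_5)$. Secondly, $M_2$ is not cyclic, so
$E[2]\subseteq M$. As $[\Q(E[2]):\Q]$ divides $6$, we obtain
$E[2]\subseteq E(\Q(\sqrt5))$, contrary to Lemma \ref{curves}.

Therefore $\Sigma\subseteq\{2,3\}$. By Lemma \ref{isogeny} it follows that
\begin{equation}\label{constant}
M_\ell\subseteq E(\Q)\quad\text{for every odd prime }\ell\notin\Sigma.
\end{equation}

\subsection{Case II: $\Sigma=\{2\}$ or $\{2,3\}$}

Here $C=C(2)$ is stable and cyclic of order $4$, and $\sigma_2$ acts on it as
$-1$. We claim that $n$ is a power of $2$.

Suppose that an odd prime $\ell$ divides $n$. By Lemma \ref{isogeny} or by
(\ref{constant}), $E$ has a stable subgroup of order $\ell$, and hence a
stable cyclic subgroup of order $4\ell$. Corollary \ref{bounds}(1) excludes
$\ell\ge7$, and Lemma \ref{curves} excludes $\ell=5$. So $\ell=3$, and by
Lemma \ref{curves} there is no stable cyclic subgroup of order $8$.

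Now $\sigma_2-1$ maps $C+M[2]$ into $E[2]$, but maps $M_2$ onto $C$. So $M_2$
is strictly larger than $C+M[2]$. In particular $|M_2|\ge8$, so $M_2$ is not
cyclic. Then $C+M[2]=C+E[2]$ has order $8$, and $|M_2|\ge16$.

Let $W=M_2\cap E(\Q(i))$. If $3\notin\Sigma$, then $W=M_2$. If $3\in\Sigma$,
then $W$ is the kernel of $\sigma_3-1$ on $M_2$, and has index $d_3\le2$. In
either case $W$ is stable of order at least $8$. It is therefore not cyclic,
and contains $E[2]$. This contradicts Lemma \ref{curves} with $N=12$, and
proves the claim.

Since $3\nmid n$, we have $\Sigma=\{2\}$ and $K=\Q(i)$. The group $M$ is
generated by $P$ and $\overline{P}$, so $C$ is generated by $P-\overline{P}$,
which thus has order $4$. By Corollary \ref{bounds}(2), $16P=0$. So $P$ is of
type (C).

\subsection{Case III: $\Sigma=\{3\}$ or $\Sigma=\emptyset$}

If $\Sigma$ is empty, then $K=\Q$ and $P$ is of type (A). Let $\Sigma=\{3\}$,
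so that $K=\Q(\sqrt{-3})$. By (\ref{constant}) and Lemma \ref{isogeny}, a
prime $\ell\ge5$ dividing $n$ would give a stable subgroup of order $3\ell$,
contrary to Corollary \ref{bounds}(1). Hence $P=Q+R+S$, where
$$Q=\tfrac12(P_3-\overline{P_3}),\qquad R=\tfrac12(P_3+\overline{P_3}),
\qquad S=P_2,$$
the halves being taken in $M_3$. The point $Q$ generates the $3$-part of
$C(3)$, which has order $3$, and $\overline{Q}=-Q$. So
$\langle Q\rangle\simeq\mu_3$. The point $R$ is rational of $3$-power order,
so $9R=0$ by Theorem \ref{mazur}. Finally $16S=0$ by Corollary
\ref{bounds}(2). So $P$ is of type (B).

\subsection{The converse, and good reduction at $2$}\label{converse}

Rational points are almost rational. A point $P$ of type (B) or (C) is defined
over a quadratic field, and $2(P-\overline{P})\ne0$: for type (B), the
$3$-part of this point is $4Q\neq0$. Hence neither $P+\overline{P}$ nor
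$2\overline{P}$ equals $2P$, and $P$ is almost rational.

Finally, suppose that $E$ has good reduction at $2$, with formal group
$\widehat{E}$, and let $P\in E(\Q(i))$ be any torsion point. Put
$\mathcal{O}=\Z_2[i]$. Conjugation acts trivially on
$\mathcal{O}/2\mathcal{O}$, so $P$ and $\overline{P}$ have the same reduction
modulo $2\mathcal{O}$, and $P-\overline{P}\in\widehat{E}(2\mathcal{O})$. Then
$2(P-\overline{P})$ lies in $\widehat{E}(4\mathcal{O})$, which is torsion-free
\cite[IV.6.4]{Silverman}. So $2(P-\overline{P})=0$, and $P$ is not of type
(C). This completes the proof of Theorem \ref{main}. \qed

\end{document}
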